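\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\qed}{\ $\square$}

\begin{document}

\begin{center}
{\huge\bf The Strong Lefschetz Property for\\[4pt] general lines and general rational curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent ABSTRACT. We prove that the Hartshorne-Rao module of a general union of lines in $\PP^n$, $n\geq 3$, has the Strong Lefschetz Property. For $n=3$ this was conjectured by Migliore, Nagel, Peterson and Turatti, who treated the first three powers of a linear form. We also prove the Strong Lefschetz Property for a general rational curve of any degree in $\PP^3$. Both results come from interpolation theorems on a multiple hyperplane, which extend the maximal rank theorems of Hartshorne-Hirschowitz and of Hirschowitz. Both remain true if the power of the linear form is replaced by any prescribed nonzero form.

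\bigskip

Let $S=k[x_0,\dots,x_{n-1},z]$, where $k$ is algebraically closed of characteristic zero, and let $M$ be a graded $S$-module of finite length. Then $M$ has the {\it Strong Lefschetz Property} ({\it SLP}) if, for a general linear form $\ell$, the map $\ell^m:M_{t-m}\to M_t$ has maximal rank for all $t$ and all $m\geq 1$. If this is required only for $m=1$, one speaks of the {\it Weak Lefschetz Property} ({\it WLP}).

Migliore and Zanello $[MZ]$ determined the Hilbert functions for which every artinian algebra has the WLP, and showed that lowering the Betti numbers can destroy the property. Beyond their rigid numerical cases, a Lefschetz theorem needs further input, and this has often come from sheaf cohomology. For example, a codimension 3 complete intersection is the first cohomology module of a vector bundle on $\PP^2$, and its WLP is proved in $[HMNW]$ by restricting the bundle to a general line. For the SLP one has to restrict to non-reduced multiples of a hyperplane, and much less is known.

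The most classical modules of this kind are the {\it Hartshorne-Rao modules}
$$M(C)=\bigoplus_t H^1({\cal I}_C(t))$$
of curves $C\subset\PP^n$. For general unions of lines and for general rational space curves, their Hilbert functions were found in $[HH1]$ and $[Hi1]$. Migliore, Nagel, Peterson and Turatti $[MNPT]$ recently studied their Lefschetz properties. For a general union of lines in $\PP^3$ they proved that $\ell^m$ has maximal rank when $m\leq 3$. They conjectured that $M(C)$ has the SLP ($[MNPT]$, Conjecture 6.1), and they expected the same in every $\PP^n$.

In this note we prove the conjecture for all $n\geq 3$ (Corollary 9). We then prove the SLP for general rational curves in $\PP^3$ (Corollary 13). Along the way we compute the Hilbert function of the scheme cut by general lines on an arbitrary hypersurface (Corollary 8).

Our arguments belong to the Horace method ($[HH1]$, $[Hi2]$). The splitting of one scheme between trace and residue is modelled on the differential versions of that method in $[AH]$ and $[HS]$. The rank argument behind Lemma 4 is the $\mathfrak{sl}_2$ form of Stanley's theorem $[St]$. Curvilinear schemes with general supports were studied in $[Ea]$ and $[CM]$, whereas ours are supported on a hyperplane. For hyperplane sections of general curves, which correspond to $m=1$, see $[La]$. Lemmas 6 and 10 are in the style of the auxiliary statements of $[HH1]$ and $[Hi1]$, and we claim no novelty for them.

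\medskip
We begin with notation and with the known results that we use.

\medskip
{\bf Definition-Remark 1.} Let $H$ be the hyperplane $z=0$, and let $mH$ be the scheme $z^m=0$. For $m\geq1$ and $t\geq m-1$, put
$$V(n,t,m)=(S/(z^m))_t,\qquad v(n,t,m)=\dim V(n,t,m).$$
If no component of a curve $C$ lies in $H$, we have a restriction map
$$\rho_t(C):V(n,t,m)\to H^0(\OO_{C\cap mH}(t)),$$
whose target has dimension $m\deg C$. If $\rho_t(C)$ is surjective, then so is $\rho_{t+1}(C)$: multiply by a linear form that vanishes nowhere on $C\cap H$.

Let $L\not\subset H$ be a line with coordinate ring $k[u,z]$, and let $1\leq j\leq m$. The {\it $j$-jet} on $L$ is the scheme $L\cap jH$. Forms of degree $t$ restrict to it in the $j$-dimensional space
$$E_t(L,j)=(k[u,z]/(z^j))_t.$$
We call the jet {\it long} if $j=m$, and {\it short} otherwise.

Write $v(n,t,m)=rm+q$ with $0\leq q<m$. A sequence $j_1,\dots,j_s$ of positive integers is {\it admissible} for $(n,t,m)$ if $r$ of its entries equal $m$ and the others add up to $q$. The triple $(n,t,m)$ is {\it good} if, for every admissible sequence and general lines $L_i$, the map
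$$V(n,t,m)\to\bigoplus_i E_t(L_i,j_i)$$
is an isomorphism. By semicontinuity, it suffices to find one choice of lines $L_i\not\subset H$, not necessarily disjoint, for which this map is injective.

\medskip
{\bf Theorem 2} (Hartshorne-Hirschowitz). {\it If $Y$ is a general union of lines in $\PP^n$, $n\geq3$, then $S_t\to H^0(\OO_Y(t))$ has maximal rank for all $t\geq0$.}

\medskip
{\bf Proof.} See $[HH1]$.\qed

\medskip
By a {\it tree} we mean a connected nodal curve of arithmetic genus 0.

\medskip
{\bf Theorem 3.} {\it Let $C\subset\PP^3$ be a general smooth rational curve of degree $d$.

i). The map $S_t\to H^0(\OO_C(t))$ has maximal rank for all $t\geq0$.

ii). If $d\geq3$, then $C$ meets a given smooth quadric in $2d$ general points.

iii). Every tree in $\PP^3$ is a flat limit of smooth rational curves.}

\medskip
{\bf Proof.} See $[Hi1]$ for i) and $[HH2]$ for iii). By $[GS]$ and $[EV]$, the normal bundle of $C$ is $N=\OO_{\PP^1}(2d-1)^2$ when $d\geq 3$. Hence $H^1(N\otimes\OO_C(-2))=0$. So the map sending $C$ to its intersection with the quadric has surjective differential, which gives ii).\qed

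\medskip
In $\PP^3$, we write $Q$ for a smooth quadric such that $\Gamma=Q\cap H$ is a smooth conic, and also for its equation. We identify $Q$ with $\PP^1\times\PP^1$ so that $z=a_0b_1-a_1b_0$. Lines of bidegree $(1,0)$ are {\it vertical}, and those of bidegree $(0,1)$ are {\it horizontal}. A {\it comb} is the union of one horizontal line and some vertical lines, its {\it teeth}, with no node on $H$.

For $t\geq m-1$, put $W_t=(S/(Q,z^m))_t$ and $\kappa=2t+2-m$. Then $\dim W_t=m\kappa$, and there is an exact sequence
\begin{equation}\label{quad}
0\to (S/(z^m))_{t-2}\stackrel{\cdot Q}{\longrightarrow}V(3,t,m)\to W_t\to0.
\end{equation}

{\bf Lemma 4.} {\it Let $D\subset Q$ be a union of $\kappa$ vertical lines or, if $t\geq m$, a comb of degree $\kappa$. Then $W_t\to H^0(\OO_{D\cap mH}(t))$ is an isomorphism.}

\medskip
{\bf Proof.} Both spaces have dimension $m\kappa$. The kernel embeds in
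$$H^0(\OO_{m\Gamma}(m-s-2,s)),$$
where $s=t$ in the first case and $s=t-1$ in the second. Since $s\geq m-1$, we have $H^0(\OO_Q(m-s-2,s))=0$. So the displayed space is the kernel of
$$z^m:H^1(\OO_Q(-s-2,s-m))\to H^1(\OO_Q(m-s-2,s)).$$
By Serre duality and the K\"unneth formula, these are the components of bidegrees $(s,s-m)$ and $(s-m,s)$ of $k[\alpha_0,\alpha_1,b_0,b_1]$, with $a_i$ acting as $\partial_{\alpha_i}$. Thus $z$ acts as $b_1\partial_{\alpha_0}-b_0\partial_{\alpha_1}$. Together with $\alpha_0\partial_{b_1}-\alpha_1\partial_{b_0}$, this operator generates an action of $\mathfrak{sl}_2$ in which bidegree $(i,j)$ has weight $i-j$. Its $m$-th power is therefore an isomorphism from weight $m$ to weight $-m$.\qed

\medskip
The next lemma says that a jet can be replaced by any equal number of linear conditions on the same line.

\medskip
{\bf Lemma 5.} {\it Suppose that $(n,t,m)$ is good and that $j_1,\dots,j_s,b$ is admissible. Let $L\not\subset H$ be any line, let $b\leq j\leq m$, and let $U\subset E=E_t(L,j)$ be any subspace of codimension $b$. Then, for general lines $L_i$, the map
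$$V(n,t,m)\to E/U\oplus\bigoplus_iE_t(L_i,j_i)$$
is an isomorphism.}

\medskip
{\bf Proof.} The linear changes of coordinates that fix $z$ act transitively on the lines not contained in $H$. So we may assume that $L=\{x_1=\dots=x_{n-1}=0\}$ and $u=x_0$, and the conclusion holds for $U=z^bE$.

The subspaces $U$ for which it fails form a closed subset of the Grassmannian, stable under the group of substitutions $u\mapsto u+\beta z$. If this subset were nonempty, it would contain a fixed point, by Borel's theorem. But $z\partial_u$ acts on $E$ as a single Jordan block, because $j\leq t+1$. Hence $z^bE$ is the only fixed point.\qed

\medskip
{\bf Lemma 6.} {\it Let $m\geq2$, $m\neq4$. Put $c=2(m-1)/3$ if $m\equiv1\pmod 3$, and $c=0$ otherwise. Define the integer $e$ by $e(m-1)-c={m+1\choose3}$. Then a general union in $\PP^3$ of $c$ pairs of incident lines and $e-2c$ further lines lies on no surface of degree $m-2$.}

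\medskip
{\bf Proof.} If $c=0$, then $e=m(m+1)/6$ and Theorem 2 applies.

Otherwise $m\geq7$ and $e=e_0+c+1$, where $e_0=(m-1)(m-2)/6\geq c$. Take $e_0$ general lines. By Theorem 2 they lie on no surface of degree $m-4$, and they meet $Q$ in $2e_0$ general points. Add $c$ vertical lines, each through one of these points and meeting a different one of the $e_0$ lines, and one more general vertical line.

Consider a form of degree $m-2$ vanishing on this union. After removing the vertical lines, its restriction to $Q$ has bidegree $(m-3-c,m-2)$ and vanishes at $2e_0-c=(m-2-c)(m-1)$ general points. So it is zero on $Q$. The quotient of the form by $Q$ vanishes on the $e_0$ lines, hence is zero.\qed

\medskip
We now come to the main interpolation theorem.

\medskip
{\bf Theorem 7.} {\it Every triple $(n,t,m)$ with $n\geq3$, $m\geq1$ and $t\geq m-1$ is good.}

\medskip
{\bf Proof.} For $m=1$ the jets are general points of $H$, and the statement is clear. Fix $m\geq2$. We use induction on $n$, and then on $t$. Fix an admissible sequence, with $r$ and $q$ as in Definition-Remark 1.

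\smallskip
{\it Case 1: $t=m-1$.} Here $V(n,t,m)=S_t$, and a form vanishes on a long jet exactly when it vanishes on the whole line. By Theorem 2, the space $K$ of forms vanishing on $r$ general lines has dimension $q$, and it restricts injectively to one further general line $L$. After a change of coordinates, $L$ is contained in $H$ and the other $r$ lines are not.

In characteristic zero, a space of binary forms of dimension $i$ has vanishing orders $0,1,\dots,i-1$ at a general point. Applying this repeatedly, we find points $p_i\in L$ such that no nonzero element of $K$ vanishes along $L$ at each $p_i$ to the order of the corresponding short jet. Now deform $L$, separately for each $i$, to a line through $p_i$ that is not contained in $H$. Injectivity is preserved.

\smallskip
{\it Case 2: $n=3$, $t=m$, $m\neq4$.} Take $e$ and $c$ from Lemma 6, and put $r'=r-e$. By (\ref{quad}),
\begin{equation}\label{count}
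r'm+q+e+c=m(m+2)=\dim W_m.
\end{equation}
In particular $r'\geq1$. Place $r'$ long jets and all the short jets on distinct vertical lines.

These jets impose independent conditions on $W_m$. Indeed, suppose first that $r'\leq m$. The long jets are independent by Lemma 4. Choose a form $P(a)$ of bidegree $(m,0)$ that vanishes on their lines and on none of the other chosen lines. The products $P(a)g(b)$, with $\deg g=m$, take arbitrary values on the short jets by Hermite interpolation, since these jets have distinct $b$-coordinates and total length $q<m$.

If instead $r'>m$, then (\ref{count}) gives $r'=m+1$ and $q\leq m-e\leq m(5-m)/6$, so $q\leq1$. We have then used at most $m+2$ vertical lines, and Lemma 4 applies directly.

Let $K\subset W_m$ be the subspace vanishing on these jets. It has dimension $e+c$. We regard $f\in W_m$ as the function $f/z^m$ on $Q\setminus\Gamma$, modulo constants. Put the remaining $e$ long jets on a general union $Y$ as in Lemma 6. We claim that no nonzero element of $K$ is constant on $Y'\cap Q$ for every connected component $Y'$ of $Y$.

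A general line imposes one condition on any nonzero subspace of $K$. Since $\dim K=3c+(e-2c)$, it is enough to show that a general pair of incident lines imposes three conditions on any subspace $K_1\subset K$ of dimension $N\geq3$. Such a pair meets $Q$ in four general points of a general plane section $\Theta$. So we must show that the linear system $\Lambda\cong\PP^N$ spanned by $K_1$ and $z^m$ cuts a system of dimension at least 3 on $\Theta$.

Suppose not. Then the members of $\Lambda$ containing a general $\Theta$ form a family of dimension at least $N-3$. The plane sections move in dimension 3, and each member has finitely many components. Hence a general member of $\Lambda$ contains a general plane section. In particular $\Lambda$ is not composed with a pencil, and by Bertini's theorem its moving part is $|\OO_Q(1)|$. Its fixed part is then $(m-1)\Gamma$, since $z^m\in\Lambda$. So $K_1$ consists of all the functions $\lambda/z$ with $\lambda$ linear. But the elements of $K$ are constant on a vertical line, because $r'\geq1$. This contradiction proves the claim.

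Now let $f\in S_m$ vanish on all the jets. Then $f/z^m$ is constant on each connected component of $Y$. By the claim, after subtracting a multiple of $z^m$ we have $f=Qg$. The constants are now zero, since each component of $Y$ meets $Q$ away from $H$. So $g$ vanishes on $Y$, and $g=0$ by Lemma 6.

\smallskip
{\it Case 3: $n=3$, $t=m=4$.} Here $r=8$ and $q=2$. Put five long jets on vertical lines, and choose a point $p\in\Gamma$ on none of them. If the short lengths are $1,1$, put these two points at $p$ and at some $p'\in H\setminus Q$. If there is one short jet, put it at $p$ on a line transversal to $Q$, and set $p'=p$. Put the last three long jets on general lines.

By Lemma 4, the five jets and $p$ impose 21 conditions on the 24-dimensional space $W_4$. The three general lines impose three more, as in Case 2. So a form vanishing on all the jets equals $Qg$ modulo $z^4$, where the quadric $g$ contains the three lines and $p'$. The unique quadric through three general lines misses $p'$, so $g=0$.

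\smallskip
{\it Case 4: $n=3$, $t\geq m+1$.} Put $\kappa$ long jets on vertical lines. By (\ref{quad}), the remaining lengths are admissible for $(3,t-2,m)$. Put them on general lines, so that these jets miss $Q$. By Lemma 4, a class vanishing on all the jets is $Qg$ with $g\in V(3,t-2,m)$. Then $g$ vanishes on the remaining jets, and $g=0$ by induction.

\smallskip
{\it Case 5: $n\geq4$, $t\geq m$.} Put $y=x_{n-1}$. Then
$$V(n,t,m)=V'\oplus yV'',\qquad V'=V(n-1,t,m),\quad V''=V(n,t-1,m).$$
Let $q'$ and $q''$ be the remainders of $\dim V'$ and $\dim V''$ modulo $m$. We divide our sequence into an admissible sequence for $V'$ and one for $V''$, cutting at most one entry $j$ into two parts $a+b$.
\begin{itemize}
\item If $q=q'+q''$, we list the short lengths and cut the list where the partial sum reaches $q'$.
\item If $q+m=q'+q''$, we cut one long entry as $q'+(m-q')$ and give all the short entries to $V''$.
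\end{itemize}
The other long entries are shared out as required. We treat the case where an entry is cut. If none is, omit the line $L$ in what follows.

By induction, choose jets in the hyperplane $y=0$ that give an isomorphism on $V'$. We may assume that the $a$-jet lies on $L=\{x_1=\dots=x_{n-1}=0\}$, and we put $u=x_0$. Call the other chosen jets the {\it first group}, and let $K\subset V'$ be the subspace vanishing on them. It has dimension $a$ and restricts injectively to $E_t(L,j)$.

Since $j\leq m\leq t$, multiplication by $u$ is an isomorphism $E_{t-1}(L,j)\to E_t(L,j)$. So
$$U=u^{-1}(K|_L)\subset E_{t-1}(L,j)$$
has codimension $b$. By induction and Lemma 5, we can choose a {\it second group} of jets, missing $y=0$ and having the remaining lengths, with the following property: if $g\in V''$ vanishes on them and $g|_L\in U$, then $g=0$.

Put the $j$-jet on the line $L_\epsilon=\{x_1=\dots=x_{n-2}=0,\ y=\epsilon u\}$. For $\epsilon\neq0$, write an element of $V(n,t,m)$ as $\epsilon f+yg$, with $f\in V'$ and $g\in V''$. It vanishes on all the jets exactly when
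$$f\in K,\qquad f|_L+u\,g|_{L_\epsilon}=0\ \mbox{ in }k[u,z]/(z^j),$$
and $\epsilon f+yg$ vanishes on the second group. This linear system depends polynomially on $\epsilon$. At $\epsilon=0$ it says that $g$ vanishes on the second group and that $g|_L\in U$. Hence $g=0$, and then $f=0$. So the system has only the zero solution for general $\epsilon$ as well.\qed

\medskip
The multiple hyperplane is the most degenerate hypersurface of its degree, so Theorem 7 applies to all of them.

\medskip
{\bf Corollary 8.} {\it Let $X\subset\PP^n$, $n\geq3$, be the hypersurface defined by an arbitrary nonzero form $F$ of degree $m\geq 1$. If $C$ is a general union of $r$ lines, then the Hilbert function of $C\cap X$ in degree $t\geq0$ is
$$\min\{\,r\min(m,t+1),\ \dim(S/(F))_t\,\}.$$}

{\bf Proof.} For $t<m-1$, a form of degree $t$ that vanishes on $C\cap X$ vanishes on $C$, and Theorem 2 applies.

Let $t\geq m-1$. If $F=z^m$, apply Theorem 7 to the admissible sequence with at most one short entry. It shows that $\rho_t(C)$ is surjective when $rm\leq v(n,t,m)$, and injective when $rm\geq v(n,t,m)$.

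In general, choose coordinates in which $z^m$ appears in $F$ with coefficient 1. The forms $F(\epsilon x_0,\dots,\epsilon x_{n-1},z)$ are projectively equivalent to $F$ for $\epsilon\neq0$, and they specialize to $z^m$. Their intersections with $C$ form a flat family near $\epsilon=0$, so the result follows by semicontinuity. Only finitely many degrees $t$ matter, because surjectivity persists as $t$ grows.\qed

\medskip
{\bf Corollary 9.} {\it Let $C\subset\PP^n$, $n\geq3$, be a general union of lines. Then $M(C)$ has the SLP. Moreover, if a nonzero form $F$ of degree $m\geq1$ is fixed in advance, then $F:M(C)_{t-m}\to M(C)_t$ has maximal rank for all $t$.}

\medskip
{\bf Proof.} We may assume $t\geq m$, since $M(C)$ vanishes in negative degrees. Then $H^1(\OO_C(t-m))=0$, so the sequence
$$0\to H^0(\OO_C(t-m))\stackrel{\cdot F}{\longrightarrow}H^0(\OO_C(t))\to H^0(\OO_{C\cap X}(t))\to0$$
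is exact. Map the sequence $0\to S_{t-m}\to S_t\to(S/(F))_t\to0$ to it, and call the third vertical map $\rho$. The snake lemma gives an exact sequence
$$\ker\rho\to M(C)_{t-m}\stackrel{\cdot F}{\longrightarrow}M(C)_t\to{\rm coker}\,\rho.$$
By Corollary 8, one of the two outer terms is zero.

By Theorem 2, there are only finitely many pairs $(t,m)$ for which both middle terms are nonzero. So for general $C$ all powers of $z$ have maximal rank simultaneously.\qed

\medskip
We turn to irreducible curves. For the rest of the note $n=3$, and we need two more lemmas.

For $t\geq1$, define $d_t$ and $c_t$ by $td_t+c_t={t+3\choose3}$ and $1\leq c_t\leq t$. Then
$$d_t=\left\lfloor\frac{t^2+6t+11}{6}\right\rfloor,\qquad c_t-1=\frac{5t}6,\ 0,\ \frac t2,\ \frac t3,\ \frac t2,\ 0$$
for $t\equiv0,1,2,3,4,5\pmod 6$, respectively. Put also $d_0=c_0=1$.

\medskip
{\bf Lemma 10.} {\it A general disjoint union $Y_t$ of a smooth rational curve of degree $d_t-c_t+1$ and $c_t-1$ lines lies on no surface of degree $t$.}

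\medskip
{\bf Proof.} The cases $t=0,1$ are clear. The curve $Y_2$ is a twisted cubic together with a line. The quadrics through a twisted cubic form a net, so they contain only a 3-dimensional family of lines. This settles $t=2$.

Let $t\geq3$, and put $\delta=d_t-d_{t-2}$ and $\Delta=c_t-c_{t-2}$. The formulas above give
$$\frac{2t+3}3\leq\delta\leq\frac{2t+5}3,\qquad-\frac{t-2}3\leq\Delta\leq\frac t3+1,\qquad(t+1)^2=t\delta+2d_{t-2}+\Delta.$$
Let $C'$ be the rational curve in $Y_{t-2}$. Its degree is at least 3 and at least $(t^2-3t+8)/6$, so $\delta\leq2\deg C'$. By Theorem 3 ii), $Y_{t-2}$ meets $Q$ in $2d_{t-2}$ general points. We add a curve $D\subset Q$ of degree $\delta$.

If $\Delta\geq0$, let $D$ consist of $\delta$ vertical lines, exactly $\delta-\Delta$ of which pass through a point of $C'\cap Q$. The sections of $\OO_Q(t)$ vanishing on $D$ form a space of dimension $(t+1-\delta)(t+1)=2d_{t-2}-(\delta-\Delta)$.

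If $\Delta<0$, let $D$ be a comb, with one tooth meeting $C'$ and $-\Delta$ other teeth meeting distinct lines of $Y_{t-2}$, and with no further intersections. The corresponding space has dimension $(t+2-\delta)t=2d_{t-2}-(1-\Delta)$.

In both cases the dimension equals the number of points of $Y_{t-2}\cap Q$ not on $D$, and these points are general. So a form of degree $t$ vanishing on $Y_{t-2}\cup D$ is divisible by $Q$, and is zero by induction. The union consists of a tree and $c_t-1$ disjoint lines, and has degree $d_t$. Theorem 3 iii) finishes the proof.\qed

\medskip
Let $K\subset W_{m+1}$ be a subspace, and let $T$ be a tree with no component in $Q$ and with $T\cap\Gamma=\emptyset$. We write $K_T$ for the set of $f\in K$ such that the values of $f/z^m$ on $T\cap Q$ extend to a section of $\OO_T(1)$. This does not depend on the representative of $f$, since changing it adds a linear form to $f/z^m$.

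\medskip
{\bf Lemma 11.} {\it Fix $K$ and a point $p\in Q\setminus\Gamma$. If $T$ is a general smooth rational curve of degree $d$ through $p$, then $\dim K_T=\max\{\dim K-d+1,0\}$.}

\medskip
{\bf Proof.} The space $K_T$ is the kernel of a map $K\to H^1(\OO_T(-1))$, whose target has dimension $d-1$. So it suffices to find one tree of lines through $p$ with the stated dimension. Indeed, such a tree can be smoothed by Theorem 3 iii), and projective transformations close to the identity keep the smoothing through $p$.

Start with a general line through $p$. It is enough to show that, if $K_T\neq0$, then attaching a suitable line $L$ makes $K_{T\cup L}$ smaller than $K_T$.

Take $0\neq f\in K_T$ and put $\varphi=f/z^m$. Since $f\neq0$ in $W_{m+1}$, the polar locus of $\varphi$ on $Q$ is exactly $\Gamma$. Let $s$ be the section of $\OO_T(1)$ extending $\varphi$. It is unique, because $H^0(\OO_T(-1))=0$.

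Choose a general point $o\in T$, represented by a vector, and let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. The line through $o$ and $x\in Q$ meets $Q$ again at the reflected point
$$\sigma(x)=x-\frac{2B(x,o)}{Q(o)}\,o.$$
If $f\in K_{T\cup L}$ for a general line $L$ through $o$, then
$$\varphi(x)-\varphi(\sigma x)=\frac{2B(x,o)}{Q(o)}\,s(o)$$
identically on $Q$. The right side has no poles, so $\sigma(\Gamma)=\Gamma$. This forces $o$ to lie on $H$ or to be the pole of $H$ with respect to $Q$. Neither holds for a general $o\in T$.\qed

\medskip
{\bf Theorem 12.} {\it Let $t\geq m\geq1$. If $C\subset\PP^3$ is a general smooth rational curve of any degree $d$, then $\rho_t(C)$ has maximal rank.}

\medskip
{\bf Proof.} By Theorem 3 iii), it suffices to find a tree of degree $d$ with this property and with no component in $H$. We use induction on $t$.

\smallskip
{\it Case 1: $t=m$.} The map $\rho_m(C)$ is obtained from $S_m\to H^0(\OO_C(m))$ by factoring out $kz^m$ on both sides. So Theorem 3 i) applies.

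\smallskip
{\it Case 2: $t=m+1$.} Put $e=d_{m-1}$ and $c=c_{m-1}$. By (\ref{quad}),
$$v(3,m+1,m)=m(m+4)+e(m-1)+c.$$
Choose general points $p_1,\dots,p_c\in Q$, and a comb $D$ of degree $\delta\geq c+1$ with a tooth through each of them. Let $K\subset W_{m+1}$ be the subspace vanishing on $D\cap mH$. By Lemma 4, $\dim K=m\max\{m+4-\delta,0\}$.

Let $Y$ be a general curve of the type $Y_{m-1}$ whose $i$-th component passes through $p_i$. Its first component is the rational curve $C'$ of degree $e-c+1$. Since the $p_i$ are general, Lemma 10 applies to $Y$. The union $C=Y\cup D$ is a tree of degree $e+\delta$.

If $f\in\ker\rho_{m+1}(C)$, then $f/z^m$ is a regular section of $\OO_{C'}(1)$. So the image of $f$ in $W_{m+1}$ lies in $K_{C'}$. If this image is zero, then $f=Qg$ with $g\in S_{m-1}$ vanishing on $Y\cap mH$. As $H^0(\OO_Y(-1))=0$, the form $g$ vanishes on $Y$, and so $g=0$. By Lemma 11 we obtain
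$$\dim\ker\rho_{m+1}(C)\leq\dim K_{C'}=\max\{v(3,m+1,m)-m(e+\delta),\,0\}.$$
This settles all degrees $d\geq e+c+1$.

We have $c\leq(5m+1)/6$ and $e\leq(m^2+4m+6)/6$. These give $m(e+c+1)\leq v(3,m+1,m)$, so the map is surjective for $\delta=c+1$. Surjectivity passes to subcurves. Removing lines one at a time while keeping the curve connected, we settle all $d\geq\deg C'$.

Finally, if $d<\deg C'$, then $md\leq v(3,m,m)$. So $\rho_m(C)$ is surjective by Case 1, and hence so is $\rho_{m+1}(C)$.

\smallskip
{\it Case 3: $t\geq m+2$.} If $d\leq\kappa$, a comb of degree $d$ works, by Lemma 4.

Otherwise, take a general rational curve $C'$ of degree $d-\kappa$, and then a general quadric $Q$. Choose a comb $D$ of degree $\kappa$ that meets $C'$ in exactly one point. Then $C'\cup D$ is a tree, and $C'\cap mH$ misses $Q$. By (\ref{quad}) and Lemma 4, the kernel of $\rho_t(C'\cup D)$ is isomorphic to the kernel of $\rho_{t-2}(C')$. By induction, its dimension is
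$$\max\{v(3,t-2,m)-m(d-\kappa),0\}=\max\{v(3,t,m)-md,0\}.\ \square$$

{\bf Corollary 13.} {\it The Hartshorne-Rao module of a general smooth rational curve $C\subset\PP^3$ of any degree has the SLP. Moreover, multiplication by any nonzero form fixed in advance has maximal rank on $M(C)$ in every degree.}

\medskip
{\bf Proof.} The degeneration in the proof of Corollary 8 extends Theorem 12 from $z^m$ to any nonzero form of degree $m$. We have $M(C)_j=0$ for $j\leq0$ and $H^1(\OO_C(j))=0$ for $j\geq0$. So the proof of Corollary 9 applies, with Theorem 3 i) in place of Theorem 2.\qed

\medskip
{\bf Remark 14.} i). Our results concern general curves. Specializing some of the lines can change the Lefschetz behaviour; see $[MNPT]$, Section 4.

ii). We have not treated curves of positive genus, nor rational curves in $\PP^n$ with $n\geq4$. For nonspecial space curves, the natural statement would be a Lefschetz version of the maximal rank theorem of Ballico and Ellia $[BE]$. Case 1 of the proof of Theorem 12 does not carry over, since $\rho_m(C)$ cannot be surjective when $H^1(\OO_C)\neq0$.

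iii). Our method moves the curve while the hyperplane stays fixed. It therefore says nothing about a given special module, and in particular it does not decide whether all artinian complete intersections have the SLP.

\bigskip
\noindent{\bf\huge References}

\bigskip
\noindent
$[AH]$ J. Alexander and A. Hirschowitz: {\it An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. 140 (2000), 303-325.\\
$[BE]$ E. Ballico and Ph. Ellia: {\it The maximal rank conjecture for nonspecial curves in $\PP^3$}, Invent. Math. 79 (1985), 541-555.\\
$[CM]$ C. Ciliberto and R. Miranda: {\it Interpolation on curvilinear schemes}, J. of Algebra 203 (1998), 677-678.\\
$[Ea]$ A. Eastwood: {\it Interpolation \`a $N$ variables}, J. of Algebra 139 (1991), 273-310.\\
$[EV]$ D. Eisenbud and A. Van de Ven: {\it On the normal bundles of smooth rational space curves}, Math. Ann. 256 (1981), 453-463.\\
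$[GS]$ F. Ghione and G. Sacchiero: {\it Normal bundles of rational curves in $\PP^3$}, Manuscripta Math. 33 (1980), 111-128.\\
$[HMNW]$ T. Harima, J. Migliore, U. Nagel and J. Watanabe: {\it The Weak and Strong Lefschetz Properties for Artinian $K$-Algebras}, J. of Algebra 262 (2003), 99-126.\\
$[HH1]$ R. Hartshorne and A. Hirschowitz: {\it Droites en position g\'en\'erale dans l'espace projectif}, Lecture Notes in Math. 961 (1982), 169-188.\\
$[HH2]$ R. Hartshorne and A. Hirschowitz: {\it Smoothing algebraic space curves}, Lecture Notes in Math. 1124 (1985), 98-131.\\
$[Hi1]$ A. Hirschowitz: {\it Sur la postulation g\'en\'erique des courbes rationnelles}, Acta Math. 146 (1981), 209-230.\\
$[Hi2]$ A. Hirschowitz: {\it La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables}, Manuscripta Math. 50 (1985), 337-388.\\
$[HS]$ A. Hirschowitz and C. Simpson: {\it La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\PP^n$}, Invent. Math. 126 (1996), 467-503.\\
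$[La]$ E. Larson: {\it The maximal rank conjecture for sections of curves}, J. of Algebra 555 (2020), 223-245.\\
$[MNPT]$ J. Migliore, U. Nagel, C. Peterson and E. Teixeira Turatti: {\it Weak and strong Lefschetz properties for Hartshorne-Rao modules of curves in $\PP^3$}, preprint (2026), arXiv:2605.19434.\\
$[MZ]$ J. Migliore and F. Zanello: {\it The Hilbert functions which force the Weak Lefschetz Property}, J. of Pure and Applied Algebra 210 (2007), 465-471.\\
$[St]$ R. Stanley: {\it Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168-184.

\end{document}
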